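\documentclass[preprint,aps,amsmath,amssymb,prd,eqsecnum]{revtex4-1}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\mathsf{R}}
\newcommand{\ms}[1]{[\![#1]\!]}

\begin{document}

\title{The heat kernel coefficient $E_3$ for the non-minimal vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat kernel of the operator $-\delta^\mu_\nu\Box+q\nabla^\mu\nabla_\nu+Q^\mu{}_\nu$, whose untraced coefficients are known up to $E_2$. We obtain the next coefficient, $E_3$, for an arbitrary metric, an arbitrary symmetric potential, any $q<1$ and any spacetime dimension. Its non-minimal part is the variation of an explicit local functional, which also gives the integrated trace of $E_4$. To all orders, the dependence on $q$ and on the dimension is shown to reduce to a single elementary integral. The results are compared with known special cases and are used to find the one loop divergences in six and eight dimensions.
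\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The asymptotic expansion of the heat kernel has been the main tool for finding one loop divergences and anomalies in curved spacetime since the work of DeWitt~\cite{DeWitt}. For minimal operators the coefficient $E_3$, which has mass dimension six and is often called $a_6$, was found by Gilkey~\cite{Gilkey}, and $E_4$ is also known~\cite{Avramidi}. Less is known for the non-minimal operator that describes a vector field in a general covariant gauge. Endo~\cite{Endo} reduced the heat kernel of the Maxwell field to minimal ones. Traced coefficients were studied in \cite{BV,GBF,BGP,MossToms}. The untraced coefficient $E_2$ for a general potential and dimension was computed by Gusynin and Kornyak~\cite{GK}, who included a gauge field, and by Toms~\cite{Toms}, who used the local momentum space method.

More recently, Barvinsky and Wachowski~\cite{BW} and Barvinsky, Kalugin and Wachowski~\cite{BKW} have given algorithms for non-minimal operators that apply in principle to any order. Sauro~\cite{Sauro} has found the integrated trace of $E_2$ for a wide class of such operators. As far as we know, however, all explicit results for the vector field with a general potential stop at mass dimension four.

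Our aim is to extend the main result of \cite{Toms} by one order, keeping all of its generality. We find the untraced coefficient $E_3$, including total derivatives, together with the integrated trace of $E_4$. A direct calculation would be very long. We shorten it by showing that each term of the perturbation series is a polynomial of low degree in the proper time fractions, so that it can be recovered by interpolation from a few traces that contain only one heat kernel. The whole calculation can then be done by hand.

The paper is arranged as follows. Sec.~\ref{sec2} derives the form taken by the coefficients at every order. Sec.~\ref{sec3} gives the result for $E_3$ and compares it with known cases. Sec.~\ref{sec4} treats the divergences in six and eight dimensions, and Sec.~\ref{sec5} contains a short discussion. The traces are evaluated in the Appendix.

\section{General formalism}\label{sec2}

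We work on a closed Riemannian manifold of dimension $N$. Indices refer to an orthonormal frame, and the curvature conventions are $[\nabla_c,\nabla_d]\omega_a=R_{abcd}\,\omega_b$ and $R_{bd}=R_{abad}$. The Ricci tensor regarded as a matrix is denoted by $\Ric$, and $dv$ is the invariant volume element. The operator of interest is
\begin{equation}
\Delta_{ab}=-\delta_{ab}\Box+q\nabla_a\nabla_b+Q_{ab},\qquad q<1,\label{op}
\end{equation}
with $Q$ smooth, real and symmetric. The coefficients $E_k$ are defined by
\begin{equation}
e^{-\tau\Delta}(x,x)\sim(4\pi\tau)^{-N/2}\sum_{k=0}^\infty\tau^kE_k(x).
\end{equation}
Each $E_k$ is a symmetric matrix of mass dimension $2k$, where $\nabla$ counts as one and $Q$ and the curvature count as two. The identity $\delta\Tr e^{-\tau\Delta}=-\tau\Tr(\delta Q\,e^{-\tau\Delta})$ gives the standard relation
\begin{equation}
(E_k)_{ab}=-\frac{\delta}{\delta Q_{ab}}\int dv\,\tr E_{k+1},\label{var}
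\end{equation}
with functional derivatives taken relative to $dv$. We may therefore integrate by parts freely in $\tr E_4$ without losing any term of $E_3$.

Following \cite{BV} we expand about the Maxwell operator. Define
\begin{equation}
H=-\Box+\Ric,\qquad \Pi_{ab}=-\nabla_a\nabla_b,\qquad P=Q-\Ric,\qquad\gamma=\frac{q}{1-q},
\end{equation}
so that $\Delta=H-q\Pi+P$. The operator $\Pi$ commutes with $H$. It equals $H$ on gradients and vanishes on their orthogonal complement. The Maxwell heat operator is thus~\cite{Endo,BKW}
\begin{equation}
K_M(t)=e^{-t(H-q\Pi)}=e^{-tH}+\int_{(1-q)t}^{t}ds\,\Pi e^{-sH}.\label{KM}
\end{equation}
The Duhamel series for the trace is
\begin{equation}
\Tr e^{-\tau\Delta}=\Tr K_M(\tau)+\sum_{n=1}^\infty\frac{(-1)^n\tau}{n}\int_{t_i\ge0}\!d^nt\;\delta\Big(\tau-\sum_it_i\Big)\Tr\big[PK_M(t_1)\cdots PK_M(t_n)\big].\label{Duh}
\end{equation}
By H\"older's inequality the $n$th term is at most $(\tau\|P\|)^n\Tr K_M(\tau)/n!$, so only $n\le k$ contributes to $E_k$.

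When \eqref{KM} is used in \eqref{Duh} we meet the traces
\begin{equation}
F(s,\alpha)=\Tr\big[P\Pi^{\epsilon_1}e^{-s\alpha_1H}\cdots P\Pi^{\epsilon_n}e^{-s\alpha_nH}\big],\qquad\alpha_i\ge0,\quad\sum_i\alpha_i=1,\label{F}
\end{equation}
where each $\epsilon_i$ is $0$ or $1$. We call line $i$ longitudinal if $\epsilon_i=1$, and let $\ell$ be the number of such lines. The terms with $\ell=0$ add up to the heat trace of the minimal operator $-\Box+Q$.

Differentiating \eqref{F} in a direction that moves proper time from one line to its neighbour replaces the operator $X$ between them by $\pm s[H,X]$. The leading symbol of $H$ is a scalar, so the $j$-fold commutator of $H$ with $P$ has order at most $j$. Its total dimension is $2j+2$, and so its coefficients have dimension at least $j+2$. (This counting also underlies the commutator expansions of \cite{BV,BKW}.) An $m$th derivative of $F$ is then $s^m$ times a sum of traces containing differential operators of total order at most $m+2\ell$. At least one $\alpha_i$ is no smaller than $1/n$, and the other exponentials are contractions on the Sobolev spaces defined by $H$. The derivative is therefore bounded, uniformly in $\alpha$, by a multiple of
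\[
s^m\Tr\big[(1+H)^{m/2+\ell}e^{-sH/n}\big]=O(s^{m/2-\ell-N/2}).
\]

It follows that the Taylor series of $F$ about a corner of the simplex is an asymptotic series in $s$. Its coefficients contain a single exponential, to which DeWitt's expansion applies. There are no invariants of odd dimension, so we find
\begin{equation}
F(s,\alpha)\sim(4\pi s)^{-N/2}\sum_{r=0}^\infty s^{r-\ell}F_r(\alpha),\label{Fr}
\end{equation}
uniformly in $\alpha$, and the same argument applies to the derivatives of $F$. Here $F_r$ is the integral of a local invariant of dimension $2n+2r$. Each power of $\alpha$ raises the dimension by at least one, so \emph{$F_r$ is a polynomial in $\alpha$ of degree at most $2r$}. Its numerical coefficients can be taken to be independent of $N$, because forming the product with a circle, with $P$ extended by zero, just multiplies $F$ by the heat trace of the circle.

To perform the proper time integrals, put $t_i=s(\alpha_i+\gamma u_i)$ with $0\le u_i\le\alpha_i$ on the longitudinal lines, and $t_i=s\alpha_i$ on the others. Let $u=\sum_iu_i$. The measure becomes $\gamma^\ell s^{n+\ell-1}ds\,d^{n-1}\alpha\,d^\ell u$ for either sign of $q$, and the delta function sets $s=\tau/(1+\gamma u)$. The contribution of $F_r$ to $\int dv\,\tr E_k$, where $k=n+r$, is then
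\begin{equation}
\frac{(-1)^n}{n}\,\gamma^\ell\int d^{n-1}\alpha\,d^\ell u\;(1+\gamma u)^{N/2-k}F_r(\alpha).\label{weight}
\end{equation}
Integration at fixed $u$ leaves a polynomial in $u$ multiplying $(1+\gamma u)^{N/2-k}$. The first term of \eqref{Duh} is obtained by rescaling the eigenvalues that belong to gradients~\cite{Endo,GBF}. If $a_k$ denotes the heat kernel coefficient of $-\Box$ on scalars, we conclude that for every $k$
\begin{align}
\int dv\,\tr E_k&=\int dv\,\Big\{\tr E_k\big|_{q=0}+\big[(1+\gamma)^{N/2-k}-1\big]a_k\Big\}+\Phi_k,\label{trEk}\\
(E_k)_{ab}&=(E_k)_{ab}\big|_{q=0}-\frac{\delta\Phi_{k+1}}{\delta P_{ab}},\label{Ek}
\end{align}
where
\begin{equation}
\Phi_k=\int_0^1d\mu_k\sum_{\ell=1}^k\gamma^\ell\int dv\,\big[{\cal L}_\ell(u)\big]_{2k},\qquad d\mu_k=(1+\gamma u)^{N/2-k}du.\label{Phi}
\end{equation}
Here $[\,\cdot\,]_{2k}$ selects the part of mass dimension $2k$. Each $[{\cal L}_\ell]_{2k}$ is a polynomial in $u$ whose coefficients are local invariants, of degree at least $\ell$ in $P$, that depend on neither $q$ nor $N$.

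The integral in \eqref{Phi} is elementary. It shows that $E_k$ can contain $\log(1-q)$ only if $N$ is even and $N\le2k$, and that $E_k$ is a polynomial in $\gamma$ if $N$ is even and $N>2k$. For $N=2k$ the right hand side of \eqref{trEk} is a polynomial in $\gamma$ of degree at most $k$, so the logarithmic part of $\tr E_k$ integrates to zero. This was observed for $k=2$ in \cite{GK,Toms}, and we see that it holds at all orders.

\section{Heat kernel coefficients}\label{sec3}

To find $E_3$ we need ${\cal L}_\ell$ up to dimension eight. The power of $s$ in each term is fixed by its dimension, so we set $s=1$ in all asymptotic series. Products of series are to be multiplied out, and terms of ${\cal L}_\ell$ with dimension above eight discarded. For a differential operator $X$ we write ${\cal T}(X)$ for the integrand of the series for $(4\pi)^{N/2}\Tr(Xe^{-H})$, modulo total derivatives.

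\subsection{Minimal heat kernel expansions}

Let $\hat P_{ab}=R_{acbd}P_{cd}$, $\hat\Ric_{ab}=R_{acbd}R_{cd}$ and $\check\Ric_{ab}=R_{acde}R_{bcde}$. The coincidence limit of the scalar heat kernel is described by $\kappa=1+\frac16R+a_2+a_3+\cdots$, where~\cite{DeWitt,Gilkey,Avramidi}
\begin{align}
a_2={}&\tfrac1{72}R^2+\tfrac1{180}\tr(\check\Ric-\Ric^2)+\tfrac1{30}\Box R,\\
\int dv\,a_3={}&\tfrac16\int dv\,\Big[\tfrac1{56}R\Box R+\tfrac1{140}\tr(\Ric\Box\Ric)+\tfrac1{216}R^3+\tfrac1{180}R\tr(\check\Ric-\Ric^2)\nonumber\\
&-\tfrac8{945}\tr\Ric^3+\tfrac2{315}\tr(\Ric\hat\Ric)+\tfrac1{1260}\tr(\Ric\check\Ric)\nonumber\\
&+\tfrac{17}{7560}R_{abcd}R_{cdef}R_{efab}-\tfrac1{270}R_{acbd}R_{cedf}R_{eafb}\Big].
\end{align}
We also need three matrices,
\begin{align}
V&=\kappa\big(1-\Ric+\tfrac12\Ric^2-\tfrac16\Box\Ric-\tfrac1{12}\check\Ric\big),\\
h&=1-\tfrac13\Ric-\tfrac1{60}\nabla\nabla R-\tfrac1{30}\Box\Ric+\tfrac1{45}\big(2\Ric^2-\hat\Ric-\check\Ric\big),\\
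L^{\mu\nu}&=\tfrac14g^{\mu\nu}\Box\kappa+\frac{\delta}{\delta g_{\mu\nu}}\int dv\,\kappa.\label{L}
\end{align}
The first is the coincidence limit for $H$. The first two are needed only up to dimension four, and to that order $L=\frac12\kappa h+\frac1{24}\nabla\nabla R$.

Gaussian momentum averages are denoted by
\begin{equation}
\langle p_{a_1}\cdots p_{a_{2n}}\rangle=2^{-n}\delta_{a_1\cdots a_{2n}},
\end{equation}
where $\delta_{a_1\cdots a_{2n}}$ is the sum over all pairings of products of Kronecker deltas. The average $\langle\cdots\rangle_h$ is defined in the same way with $h_{ab}$ in place of $\delta_{ab}$. Inside an average we abbreviate
\begin{equation}
\{X\}=p_aX_{ab}p_b,\qquad\ddot P=-4p_ap_b\nabla_a\nabla_bP.
\end{equation}
Thus $\ddot P$ is the leading symbol of $[H,[H,P]]$. The operator $[H,P]$ itself is denoted by $\dot P$.

\subsection{Proper time integrations}

Write $F(\alpha)$ for the integrand of $\sum_{r\le4-n}F_r(\alpha)$. By \eqref{Fr} it has degree at most four for $n=2$, at most two for $n=3$, and is constant for $n=4$. In each case the derivatives of the highest degree already have dimension eight. They are found by replacing each operator with its leading symbol and averaging over $p$. We put
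\begin{equation}
\bar u=1-u,\qquad\chi=u\bar u,\qquad b_{ij}=\frac{\bar u^iu^j}{i!\,j!}.
\end{equation}

For $n=1$ the only trace is ${\cal T}(P\Pi)$, which is shown in the Appendix to be $\tr(PL)$.

For $n=2$ we use Lidstone's interpolation formula~\cite{Lidstone}, which for a quartic reads
\begin{align}
F(\alpha)={}&\alpha F(1)+(1-\alpha)F(0)-\tfrac16\alpha(1-\alpha)\big[(1+\alpha)F''(1)+(2-\alpha)F''(0)\big]\nonumber\\
&+\tfrac1{24}\alpha(1-\alpha)(1+\alpha-\alpha^2)F''''.\label{Lid}
\end{align}
If one line is longitudinal and $\alpha$ is its share of the proper time, the data are
\begin{align}
F(1)&={\cal T}(P^2\Pi)=A_0,&F''(1)&=-{\cal T}(\dot P^2\Pi)=A_1,&F''''&=\langle\{\ddot P^2\}\rangle=A_2,\nonumber\\
F(0)&={\cal T}(P\Pi P)=B_0,&F''(0)&=-{\cal T}(\dot P\Pi\dot P)=B_1.\label{AB}
\end{align}
The two choices of line cancel the factor $1/2$ in \eqref{weight}, and the contribution to ${\cal L}_1$ is $\int_u^1F(\alpha)\,d\alpha$. If both lines are longitudinal then $F(\alpha)=F(1-\alpha)$, and
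\begin{equation}
F(0)={\cal T}(P\Pi P\Pi)=C_0,\quad F''(0)=-{\cal T}(\dot P\Pi\dot P\Pi)=C_1,\quad F''''=\langle\{\ddot P\}^2\rangle=C_2.\label{C}
\end{equation}
The contribution to ${\cal L}_2$ is $\chi/2$ times the mean of $F(u\theta+\bar u\theta')$ over $0\le\theta,\theta'\le1$. The means of $\alpha(1-\alpha)$ and of its square are $(1+\chi)/6$ and $(1+\chi+2\chi^2)/30$.

For $n=3$ we use the fact that a quadratic on a triangle is
\begin{equation}
F(\alpha)=\sum_i\alpha_iF^{(i)}-\tfrac12\sum_{i<j}\alpha_i\alpha_jF^{(ij)},
\end{equation}
where $F^{(i)}$ is its value at a corner and $F^{(ij)}$ is its second derivative along an edge. The corner values that occur are
\begin{gather}
D_1={\cal T}(P^3\Pi),\qquad D_2={\cal T}(P^2\Pi P),\qquad D_3={\cal T}(P^2\Pi P\Pi),\nonumber\\
D_4={\cal T}(P\Pi P\Pi P),\qquad D_5={\cal T}(P\Pi P\Pi P\Pi).
\end{gather}
An edge derivative replaces the $P$ between lines $i$ and $j$ with $\ddot P$, and gives one of
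\begin{gather}
M_1=\langle\{P\ddot PP\}\rangle,\qquad M_2=\langle\{P^2\ddot P\}\rangle,\qquad M_3=\langle\{P^2\}\{\ddot P\}\rangle,\nonumber\\
M_4=\langle\{P\}\{P\ddot P\}\rangle,\qquad M_5=\langle\{P\}^2\{\ddot P\}\rangle.\label{M}
\end{gather}
Taking the first $\ell$ lines to be longitudinal, we have
\begin{align*}
\ell=1:\quad F&=\alpha_1D_1+(\alpha_2+\alpha_3)D_2-\tfrac12\alpha_2\alpha_3M_1-\tfrac12\alpha_1(\alpha_2+\alpha_3)M_2,\\
\ell=2:\quad F&=(\alpha_1+\alpha_2)D_3+\alpha_3D_4-\tfrac12\alpha_1\alpha_2M_3-\tfrac12(\alpha_1+\alpha_2)\alpha_3M_4,\\
\ell=3:\quad F&=D_5-\tfrac12(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1)M_5.
\end{align*}
These occur three times, three times and once. To integrate at fixed $u$, write $\alpha_i=(\alpha_i-u_i)+u_i$ on the longitudinal lines. The domain is then a product of two simplices, of sizes $\bar u$ and $u$, with volume $b_{n-1,\ell-1}$. In a product of distinct $\alpha_i$, a factor from an ordinary line replaces $b_{jk}$ by $b_{j+1,k}$, and a factor from a longitudinal line replaces it by $b_{j+1,k}+b_{j,k+1}$.

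For $n=4$ the sums over the positions of the $\ell$ longitudinal lines, including the factor $1/4$, are
\begin{equation}
X_1=\langle\{P^4\}\rangle,\quad X_2=\langle\{P\}\{P^3\}+\tfrac12\{P^2\}^2\rangle,\quad X_3=\langle\{P\}^2\{P^2\}\rangle,\quad X_4=\tfrac14\langle\{P\}^4\rangle.\label{X}
\end{equation}

\subsection{$E_{3\,ab}$ expression}

Collecting these contributions gives our main result,
\begin{equation}
(E_3)_{ab}=(E_3)_{ab}\big|_{q=0}-\frac{\delta}{\delta P_{ab}}\int_0^1du\,(1+\gamma u)^{N/2-4}\sum_{\ell=1}^4\gamma^\ell\int dv\,[{\cal L}_\ell]_8.\label{main}
\end{equation}
The first term is Gilkey's coefficient~\cite{Gilkey} for the minimal operator $-\Box+Q$, and
\begin{align}
{\cal L}_1={}&-\tr(PL)+\tfrac12(1-u^2)A_0+\tfrac12\bar u^2B_0-\tfrac1{24}(1-u^2)^2A_1-\tfrac1{24}\bar u^2(2-\bar u^2)B_1\nonumber\\
&+\tfrac1{240}\bar u^2(5-5\bar u^2+2\bar u^3)A_2-(b_{30}+b_{21})D_1-2b_{30}D_2\nonumber\\
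&+\tfrac12b_{40}M_1+(b_{40}+b_{31})M_2+b_{30}X_1,\label{L1}\\
{\cal L}_2={}&\tfrac12\chi\big[C_0-\tfrac1{12}(1+\chi)C_1+\tfrac1{360}(3+3\chi+\chi^2)C_2\big]-2(b_{31}+b_{22})D_3-b_{31}D_4\nonumber\\
&+\tfrac12(b_{41}+2b_{32}+b_{23})M_3+(b_{41}+b_{32})M_4+b_{31}X_2,\\
{\cal L}_3={}&-\tfrac13b_{22}D_5+\tfrac12(b_{42}+2b_{33}+b_{24})M_5+b_{32}X_3,\\
{\cal L}_4={}&b_{33}X_4.\label{L4}
\end{align}
The invariants $A_2$, $C_2$, $M_i$ and $X_i$ were given in \eqref{AB}, \eqref{C}, \eqref{M} and \eqref{X}. To write down the others, which are derived in the Appendix, we use the Einstein tensor $G_{ab}$ and
\begin{gather}
\rho=\tr P,\qquad v_a=\nabla_bP_{ab},\qquad w_a=\nabla_b(P^2)_{ab},\qquad T_a=R_{abcd}\nabla_cP_{bd},\nonumber\\
U_{abc}=\nabla_aP_{bc}+\nabla_bP_{ac},\qquad Z_{abc}=U_{abc}+\nabla_cP_{ab},\qquad z_a=Z_{abb},\nonumber\\
W=\Box P-\Ric P+P\Ric,\qquad Y_{ab}=2\nabla_c\nabla_aP_{cb}+W_{ab}.
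\end{gather}
The invariants quadratic in $P$ are
\begin{align}
A_0={}&\tr(P^2L),\label{A0}\\
B_0={}&\tfrac12\tr(PhPV)+\tfrac12\tr(\hat PPV)+V_{ab}v_av_b+\tfrac16P_{ab}v_a\nabla_bR+\tfrac1{24}(P^2)_{ab}\nabla_a\nabla_bR\nonumber\\
&+\tfrac13P_{ab}v_c(\nabla_cR_{ab}-4\nabla_aR_{bc})+\tfrac16(P_{ab}P_{cd}-2P_{ac}P_{bd})\nabla_c\nabla_dR_{ab}\nonumber\\
&+\tfrac1{12}(P_{ab}P_{cd}+P_{ad}P_{bc})R_{eafb}R_{ecfd},\label{B0}\\
C_0={}&\kappa\langle\{P\}^2\rangle_h+\tfrac23\tr(\hat PPL)+L_{ab}v_av_b+\tfrac16P_{ab}v_c(\nabla_cG_{ab}-2\nabla_aG_{bc})\nonumber\\
&+\tfrac1{12}(P_{ab}P_{cd}-2P_{ac}P_{bd})\nabla_c\nabla_dG_{ab}\nonumber\\
&+(P_{ab}P_{cd}+P_{ac}P_{bd}+P_{ad}P_{bc})\big(\tfrac1{60}\nabla_c\nabla_dR_{ab}+\tfrac1{45}R_{eafb}R_{ecfd}\big),\label{C0}\\
A_1={}&\kappa\big(\tfrac12U_{abc}U_{abc}+v_av_a\big)-\tfrac13R_{ab}(U_{adc}U_{bdc}+U_{abc}v_c)\nonumber\\
&+\tfrac13R_{abcd}U_{ace}U_{bde}+\tfrac12W_{ab}W_{ab},\label{A1}\\
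B_1={}&A_1+\tfrac12(Y_{ab}Y_{ab}-W_{ab}W_{ab})-R_{cd}\big(\tfrac12U_{abc}U_{abd}+v_cv_d\big)\nonumber\\
&+R_{abcd}U_{aec}U_{bed}-2v_b(\nabla_aW_{ab}+T_b),\label{B1}\\
C_1={}&\kappa\big(\tfrac13Z_{abc}Z_{abc}+\tfrac12z_az_a\big)-\tfrac16R_{ab}(2Z_{acd}Z_{bcd}+z_az_b+2Z_{abc}z_c)+\tfrac23R_{abcd}Z_{ace}Z_{bde}\nonumber\\
&+\tfrac12\nabla_aZ_{acd}\nabla_bZ_{bcd}+\tfrac14(\nabla_az_a)^2-z_b\big(\nabla_aW_{ab}+\tfrac23T_b\big).\label{C1}
\end{align}
The cubic ones are
\begin{align}
D_1={}&\tr(P^3L),\\
D_2={}&\tfrac12\tr(PhP^2V)+\tfrac12\tr(\hat PP^2)+v_aw_a,\\
D_3={}&\kappa\langle\{P\}\{P^2\}\rangle_h+\tfrac13\tr(\hat PP^2)+\tfrac12v_aw_a,\\
D_4={}&\langle\{P\}\{PVP\}\rangle_h+\tfrac14\rho\tr(\hat PP)+\tfrac56\tr(\hat PP^2)+2v_aw_a+\tfrac12\rho\,v_av_a\nonumber\\
&+P_{ab}\big[\tfrac12\tr(\nabla_aP\nabla_bP)-v_av_b\big],\label{D4}\\
D_5={}&\kappa\langle\{P\}^3\rangle_h+\tfrac12\rho\tr(\hat PP)+\tr(\hat PP^2)+2v_aw_a+\tfrac34\rho\,v_av_a\nonumber\\
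&+P_{ab}\big[\tfrac12\tr(\nabla_aP\nabla_bP)-\tfrac12v_av_b+v_a\nabla_b\rho+\tfrac14\nabla_a\rho\nabla_b\rho\big].\label{D5}
\end{align}

Individual terms of $E_3$ can be read off from these expressions. As an example, the part linear in $P$ in flat space is
\begin{align}
(E_3)_{ab}={}&-\big(\tfrac1{60}+2c_1\big)\Box^2P_{ab}-c_2\Box(\nabla_av_b+\nabla_bv_a)\nonumber\\
&-c_3\big[\delta_{ab}\Box\big(\tfrac14\Box\rho+\nabla_cv_c\big)+\nabla_a\nabla_b(\Box\rho+2\nabla_cv_c)\big],
\end{align}
where
\begin{align*}
c_1&=\tfrac14c_3+\tfrac1{120}\int_0^1d\mu_4\,\gamma\bar u^3(10-15\bar u+6\bar u^2),\\
c_2&=2c_3-\int_0^1d\mu_4\big[\tfrac1{20}\gamma\bar u^4(1+4u)+\tfrac1{24}\gamma^2\chi(1+\chi)\big],\\
c_3&=\tfrac1{60}\int_0^1d\mu_4\,\gamma^2\chi(1+\chi+2\chi^2).
\end{align*}

\subsection{Comparison with known results}

The parts of \eqref{L1}--\eqref{L4} with lower dimension give $E_0$, $E_1$ and $E_2$ through \eqref{Ek}. From $[{\cal L}_1]_2=-\rho/2$ we get $E_0=1+[(1-q)^{-N/2}-1]/N$, as in \cite{Toms}. For $E_2$, integration by parts gives
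\begin{align}
[A_1]_6=[B_1]_6&=|\nabla P|^2+2|v|^2+\tr(\hat PP-\Ric P^2),\nonumber\\
[C_1]_6&=|\nabla P|^2+4|v|^2+2v\cdot\nabla\rho+\tfrac12|\nabla\rho|^2+2\tr(\hat PP-\Ric P^2).\label{six}
\end{align}
In the notation of \cite{Toms}, the coefficients of $R_{acbd}Q_{cd}$, $\nabla_a\nabla_cQ_{cb}+\nabla_b\nabla_cQ_{ca}$, $\delta_{ab}\Box\tr Q$ and $\Box Q_{ab}$ in $E_2$ are then
\begin{align*}
T_{216}&=-\int_0^1d\mu_3\big[\tfrac13\gamma\bar u^3+\tfrac16\gamma^2\chi(1-\chi)\big],&
T_{221}&=\int_0^1d\mu_3\big[\tfrac13\gamma\bar u^3+\tfrac1{12}\gamma^2\chi(1-2\chi)\big],\\
T_{222}&=-\tfrac1{24}\int_0^1d\mu_3\,\gamma^2\chi(1+\chi),&
T_{223}&=2T_{222}-\tfrac16-\tfrac16\int_0^1d\mu_3\,\gamma\bar u^2(1+2u).
\end{align*}
Evaluating them for $N=4$ we find agreement with \cite{Toms} in all four cases. For instance,
\begin{equation}
T_{222}=\frac{7q^3-8q^2-18q+12}{288(1-q)q^2}+\frac{1-q-q^2}{24q^3}\log(1-q).
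\end{equation}

The new terms of dimension eight can be tested in two ways. First, for $N=1$ the operator is $-(1-q)\partial^2+P$, which is minimal after a rescaling. The coefficients of $(P'')^2$ in $(A_1,B_1,A_2,C_1,C_2)$ are $(\frac12,\frac{13}2,30,\frac{39}4,105)$. The coefficients of $P(P')^2$ are $(0,2,1,4,6)$ in the $D_i$ and $(6,6,15,15,\frac{105}2)$ in the $M_i$. The derivative terms in the integrand of $\Phi_4$ become
\begin{equation}
\tfrac1{12}\big[(1-q)^{1/2}-1\big]P(P')^2+\tfrac1{120}\big[(1-q)^{3/2}-1\big](P'')^2,
\end{equation}
which is what the rescaling requires.

The second test involves the curvature. Integrating \eqref{Lid} over $\alpha$ shows that
\[
\tfrac12\big(C_0-\tfrac1{12}C_1+\tfrac1{120}C_2\big)\qquad\text{and}\qquad\tfrac12(A_0+B_0)-\tfrac1{24}(A_1+B_1)+\tfrac1{120}A_2
\]
are the terms quadratic in $P$ in the heat traces of two other operators. These are $-\nabla_a(\delta_{ab}+P_{ab})\nabla_b$ on scalars, and $(\phi,\omega)\mapsto(-\Box\phi-\nabla\cdot(P\omega),\,H\omega+P\nabla\phi)$ on pairs consisting of a scalar and a vector. Both are minimal, the first with respect to a deformed metric, so the two combinations also follow from \cite{Gilkey}. We have made the comparison for transverse traceless $P$ on the $N$-sphere, and both agree.

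\section{One loop divergences in six and eight dimensions}\label{sec4}

In dimensional regularization with $N=2k+\epsilon$, the pole part of $\frac12\ln\det\Delta$ is $(4\pi)^{-k}\epsilon^{-1}\int dv\,\tr E_k$. At $N=2k$ we have $d\mu_k=du$, and the term containing $a_k$ in \eqref{trEk} vanishes. All of the dependence on $q$ is therefore contained in $\Phi_k$. For $N=4$ we recover the result of \cite{BV},
\begin{equation}
\Phi_2=\int dv\,\Big[\gamma\big(\tfrac16G_{ab}P_{ab}+\tfrac14\tr P^2\big)+\tfrac1{48}\gamma^2(\rho^2+2\tr P^2)\Big].
\end{equation}

For $N=6$, using \eqref{six}, we find
\begin{align}
\Phi_3=\int dv\,\Big\{&-\gamma\tr\Big[P\Big(\tfrac12a_2-\tfrac1{36}R\,\Ric+\tfrac1{30}\nabla\nabla R-\tfrac1{60}\Box\Ric+\tfrac1{90}(2\Ric^2-\hat\Ric-\check\Ric)\Big)\Big]\nonumber\\
&+\tfrac1{24}\gamma\Big[\tr(RP^2-3\Ric P^2+\hat PP-2P^3)+2|v|^2-|\nabla P|^2\Big]\nonumber\\
&+\gamma^2\Big[\tfrac1{288}R(\rho^2+2\tr P^2)-\tfrac1{72}\rho\tr(\Ric P)+\tfrac1{90}\tr(\hat PP-\Ric P^2)\nonumber\\
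&\qquad+\tfrac1{240}\big(2|v|^2-2|\nabla P|^2-4v\cdot\nabla\rho-|\nabla\rho|^2\big)-\tfrac1{96}(\rho\tr P^2+2\tr P^3)\Big]\nonumber\\
&-\tfrac1{2880}\gamma^3(\rho^3+6\rho\tr P^2+8\tr P^3)\Big\}.
\end{align}
By \eqref{var} this expression is implicit in the known $E_2$.

The result for $N=8$ needs the new order. It is the dimension eight part of
\begin{align}
\Phi_4=\int dv\,\Big\{&\gamma\Big[-\tr(PL)+\frac{A_0}3+\frac{B_0}6-\frac{A_1}{45}-\frac{7B_1}{360}+\frac{A_2}{240}-\frac{D_1+D_2}{12}+\frac{M_1+4M_2}{240}+\frac{X_1}{24}\Big]\nonumber\\
&+\gamma^2\Big[\frac{C_0}{12}-\frac{C_1}{120}+\frac{17C_2}{20160}-\frac{4D_3+D_4}{120}+\frac{M_3+M_4}{360}+\frac{X_2}{120}\Big]\nonumber\\
&+\gamma^3\Big[-\frac{D_5}{360}+\frac{M_5}{2520}+\frac{X_3}{720}\Big]+\gamma^4\frac{X_4}{5040}\Big\}.
\end{align}
The full divergence is obtained by adding the minimal coefficient of \cite{Avramidi}.

As a check, take $P_{ab}=m^2\delta_{ab}$, so that the heat kernel is the Maxwell one multiplied by $e^{-m^2\tau}$. For $N=2k$ this requires
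\[
\Phi_k=\sum_{j=1}^k\frac{(-m^2)^j}{j!}\big[(1+\gamma)^j-1\big]\int dv\,a_{k-j},
\]
and the expressions above reduce to this form.

\section{Discussion}\label{sec5}

We have found the untraced coefficient $E_3$ and the integrated trace of $E_4$ for the operator \eqref{op}, with no restriction on the metric or the dimension. The same functional contains the coefficients $E_0$, $E_1$ and $E_2$ of \cite{Toms}. For $P=0$ our formula reduces to a consequence of Endo's identity \eqref{KM}, so the new information is the dependence on a general potential. We have left $E_3$ as the variation \eqref{main} and have not reduced it to a basis of independent monomials, which would be much longer.

Our calculation assumes that $Q$ is symmetric and that there is no boundary and no background gauge field. With a gauge field, $\Pi$ commutes with the Yang-Mills analogue of $H$ only when the field equations hold. The method should therefore carry over on shell, but an off shell extension of \cite{GK} to dimension six would involve further commutators.

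\appendix
\section{Evaluation of the traces}\label{app}

Let $\phi$ and $\omega$ run over real orthonormal eigenfunctions of the scalar operator $-\Box$ and of $H$, with eigenvalue $\lambda$. For an expression $X$ quadratic in one of them, let $\ms{X}$ be the series for $(4\pi s)^{N/2}\sum e^{-s\lambda}X$ at $s=1$. It is a coincidence limit of derivatives of a minimal heat kernel. Since $\Pi e^{-sH}=\nabla e^{s\Box}\nabla^\dagger$, a trace that ends in $\Pi$ is a sum over $\nabla\phi$. Integration by parts gives
\begin{gather}
A_0=\ms{|P\nabla\phi|^2},\qquad B_0=\ms{(\nabla\cdot P\omega)^2},\qquad C_0=\ms{(\nabla\cdot P\nabla\phi)^2},\nonumber\\
D_4=P_{ab}\ms{\nabla_a(\nabla\cdot P\omega)\,\nabla_b(\nabla\cdot P\omega)},
\end{gather}
where the divergence acts on the whole product. Because $\dot P$ is anti-self-adjoint, $A_1$, $B_1$ and $C_1$ are given by the first three expressions with $\dot P$ in place of $P$. Polarizing the same three expressions and replacing one $P$ with $P^2$ gives $D_1$, $D_2$ and $D_3$. Finally, $D_5$ is $D_4$ with $\nabla\phi$ in place of $\omega$.

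\subsection{$L$, $A_0$, $B_0$ and $C_0$}

Write $\phi_a=\nabla_a\phi$ and $\phi_{ab}=\nabla_a\nabla_b\phi$. A change of the metric shifts a scalar eigenvalue by $\int dv\,\delta g_{ab}(\frac14\delta_{ab}\Box\phi^2-\phi_a\phi_b)$. Varying the scalar heat trace therefore shows that $\ms{\phi_a\phi_b}$ is the matrix $L_{ab}$ of \eqref{L}. This proves ${\cal T}(P\Pi)=\tr(PL)$ and \eqref{A0}. Note that $[L]_2=-G/6$.

Let $y$ be the geodesic separation vector from $x'$ to $x$, and use a frame that is parallel along the geodesic. We take the standard expansions of the Van Vleck determinant and the DeWitt coefficients~\cite{DeWitt,Christensen,BV} and re-expand them about the midpoint. Up to dimension four, and without the factor $(4\pi)^{-N/2}$, the scalar and vector kernels are
\begin{align}
K_0&=\kappa\exp\Big[-\tfrac14h_{ab}y_ay_b+\big(\tfrac1{480}\nabla_c\nabla_dR_{ab}+\tfrac1{360}R_{eafb}R_{ecfd}\big)y_ay_by_cy_d\Big],\label{K0}\\
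K_1&=K_0\Big[\kappa^{-1}V+j_ay_a+\big(\tfrac1{12}\Omega_{ca}\Omega_{cb}-\tfrac1{24}\nabla_a\nabla_b\Ric\big)y_ay_b\Big].\label{K1}
\end{align}
Here $(\Omega_{ab})_{cd}=R_{cdab}$ and $(j_a)_{bc}=\frac16(\nabla_cR_{ab}-\nabla_bR_{ac})$. If the separation is written as $\eta y$, moving $x$ or $x'$ along the geodesic acts on these expressions as $\frac12y\cdot\nabla\pm\partial_\eta$.

Applying $\frac14(y\cdot\nabla)^2-\partial_\eta^2$ to \eqref{K0} at $\eta=0$ gives $L=\frac12\kappa h+\frac1{24}\nabla\nabla R$. Applying it twice gives the totally symmetric part of $\ms{\phi_{ab}\phi_{cd}}$,
\begin{equation}
\ms{(\phi_{ab}y_ay_b)^2}=\Big[\tfrac34\kappa h_{ab}h_{cd}+\nabla_c\nabla_d\big(\tfrac1{20}R_{ab}-\tfrac1{12}G_{ab}\big)+\tfrac1{15}R_{eafb}R_{ecfd}\Big]y_ay_by_cy_d.\label{sym}
\end{equation}
The Leibniz rule and the Ricci identity give
\begin{align}
\ms{\phi_{ab}\phi_c}&=\tfrac12(\nabla_aL_{bc}+\nabla_bL_{ac}-\nabla_cL_{ab}),\label{chr}\\
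\ms{\phi_{ab}\phi_{cd}-\phi_{ad}\phi_{cb}}&=\nabla_d\ms{\phi_{ab}\phi_c}-\nabla_b\ms{\phi_{ad}\phi_c}+R_{aebd}L_{ec}.\label{gauss}
\end{align}
When contracted with $P_{ab}P_{cd}$, the tensor $\ms{\phi_{ab}\phi_{cd}}$ equals its symmetric part plus two thirds of \eqref{gauss}. The latter contributes
\[
\tfrac19(P_{ab}P_{cd}-P_{ac}P_{bd})\nabla_c\nabla_dG_{ab}+\tfrac23\tr(\hat PPL).
\]
Using this with \eqref{sym} and \eqref{chr} in $C_0=\ms{(P_{ab}\phi_{ab}+v_a\phi_a)^2}$ gives \eqref{C0}.

In the same way \eqref{K1} leads to
\begin{align}
\ms{(\nabla_a\omega)\,\omega^T}={}&\tfrac12\nabla_aV+j_a,\label{v1}\\
\ms{\nabla_a\omega\,\nabla_c\omega^T}={}&\tfrac12h_{ac}V+\nabla_{(a}\nabla_{c)}\big(\tfrac1{24}R-\tfrac16\Ric\big)-\tfrac1{12}(\Omega_{ea}\Omega_{ec}+\Omega_{ec}\Omega_{ea})\nonumber\\
&+\tfrac14(\Omega_{ac}V+V\Omega_{ac})+\tfrac12(\nabla_cj_a-\nabla_aj_c).\label{v2}
\end{align}
The first line of \eqref{v2} is symmetric in $a$ and $c$ and comes from differentiating along the geodesic. The second line is the antisymmetric part, which follows from taking the curl of \eqref{v1} and using the Ricci identity. Substitution in $B_0=\ms{(P_{ab}\nabla_a\omega_b+v_b\omega_b)^2}$ gives \eqref{B0}.

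\subsection{$A_1$, $B_1$, $C_1$, $D_4$ and $D_5$}

These traces begin at dimension six, so the kernel is needed only up to dimension two. In Riemann normal coordinates with a radially parallel frame, the squared distance is $(x-x')^2-\frac13R_{abcd}x_ax'_bx_cx'_d$ and the parallel propagator is $1+\frac12\Omega_{ab}x_ax'_b$. To this order
\begin{equation}
K_1(x,x')=\big\langle e^{ip\cdot(x-x')}\big\rangle_h\Big[V+\tfrac12\Omega_{ab}x_ax'_b+\tfrac1{12}R_{abcd}x_ax'_bx_cx'_d\Big].
\end{equation}
Symmetrized covariant derivatives at the origin are ordinary derivatives. Let ${\cal D}\omega=f_c(-i\nabla)\omega_c$ and ${\cal D}'\omega=f'_c(-i\nabla)\omega_c$ be real operators with symmetrized derivatives. With $\partial_a=\partial/\partial p_a$ we have
\begin{equation}
\ms{{\cal D}\omega\,{\cal D}'\omega}=\langle f^TV\bar f'\rangle_h+\tfrac12\langle\partial_af^T\Omega_{ab}\,\partial_b\bar f'\rangle+\tfrac1{12}R_{abcd}\langle\partial_a\partial_cf^T\,\partial_b\partial_d\bar f'\rangle.\label{rule}
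\end{equation}
For scalars, $V$ is replaced with $\kappa$ and the term containing $\Omega$ is absent.

The commutator is $\dot P\omega=-2(\nabla_aP)\nabla_a\omega-W\omega$. Derivatives are symmetrized by means of
\begin{align*}
\nabla_a\nabla_b\omega_c&=\nabla_{(a}\nabla_{b)}\omega_c+\tfrac12R_{cdab}\,\omega_d,\\
\nabla_a\nabla_b\nabla_c\phi&=\nabla_{(a}\nabla_b\nabla_{c)}\phi+\tfrac13(R_{cdab}+R_{bdac})\phi_d.
\end{align*}
The five symbols that we need are then
\begin{align*}
-(\dot P\nabla\phi)_c:&& f&=-U_{abc}p_ap_b+iW_{ca}p_a,\\
-\nabla\cdot\dot P\omega:&& f_c&=-U_{abc}p_ap_b+iY_{ac}p_a+\nabla_aW_{ac}+T_c,\\
-\nabla\cdot\dot P\nabla\phi:&& f&=-\tfrac{2i}3Z_{abc}p_ap_bp_c-\nabla_aZ_{abc}\,p_bp_c+i\big(\nabla_aW_{ac}+\tfrac23T_c\big)p_c,\\
\nabla_e(\nabla\cdot P\omega):&& f_c&=-p_eP_{ca}p_a+i(p_a\nabla_eP_{ac}+p_ev_c)+\nabla_ev_c-\tfrac12\hat P_{ec},\\
\nabla_e(\nabla\cdot P\nabla\phi):&& f&=-ip_e\{P\}-\{\nabla_eP\}-p_ev_cp_c+i\big(\nabla_ev_c-\tfrac23\hat P_{ec}\big)p_c.
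\end{align*}
Up to dimension eight, only the part of each symbol with the highest degree in $p$ enters the curvature corrections in \eqref{rule}. The first three symbols give \eqref{A1}, \eqref{B1} and \eqref{C1} term by term, with no integration by parts.

For $D_4$ the second and third terms of \eqref{rule} are $\frac14\rho\tr(\hat PP)+\frac12\tr(\hat PP^2)$ and $-\frac16\tr(\hat PP^2)$. The first term is
\begin{align*}
&\langle\{P\}\{PVP\}\rangle_h-(P^2)_{ec}\big(\nabla_ev_c-\tfrac12\hat P_{ec}\big)\\
&\quad+\tfrac12P_{ef}(\nabla_eP_{ac}+\delta_{ea}v_c)(\nabla_fP_{ac}+\delta_{fa}v_c).
\end{align*}
For $D_5$ the third term is $\frac16\rho\tr(\hat PP)+\frac13\tr(\hat PP^2)$, and the first is
\begin{align*}
&\kappa\langle\{P\}^3\rangle_h-\tfrac12(\rho P+2P^2)_{ec}\big(\nabla_ev_c-\tfrac23\hat P_{ec}\big)+\tfrac14P_{ef}(\nabla_e\rho+v_e)(\nabla_f\rho+v_f)\\
&\quad+\tfrac12P_{ef}(\nabla_eP_{ab}+\delta_{e(a}v_{b)})(\nabla_fP_{ab}+\delta_{f(a}v_{b)}).
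\end{align*}
Integrating the terms with $\nabla_ev_c$ by parts, and using $P_{ea}\nabla_eP_{ab}=w_b-P_{ab}v_a$, gives \eqref{D4} and \eqref{D5}.

\end{document}
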